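\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{Rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[defn]{Theorem}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{Lem}[defn]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\id}{\operatorname{Id}}

\begin{document}
\title{Duality and Lagrangian concordance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D12; Secondary 53D42}
\keywords{Lagrangian concordance, bilinearised Legendrian contact cohomology, Sabloff duality}

\begin{abstract}
We give a short proof of the theorem of Chantraine, Dimitroglou Rizell, Ghiggini and Golovko that a Lagrangian concordance between Legendrian submanifolds of the standard contact space induces an isomorphism of bilinearised Legendrian contact cohomologies. The cobordism map respects both a duality map and a right inverse of it, and this yields a formula for its inverse. The proof works for all augmentations. It uses no Lagrangian intersection Floer homology, no invariance theorem and no neck stretching.
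\end{abstract}

\maketitle

\section{Introduction}

This note concerns a rigidity property of Lagrangian concordances between closed Legendrian submanifolds of the standard contact space $\R^{2n+1}$. A Lagrangian concordance $L$ from $\Lambda^-$ to $\Lambda^+$ is an exact Lagrangian cobordism which is smoothly a product; see Definition \ref{def:cob}. Legendrian isotopies give examples, but in general a concordance cannot be reversed \cite{Cha}. Like every exact cobordism, $L$ induces a morphism $\Phi_L$ between the Chekanov-Eliashberg algebras of its ends \cite{Ek,EHK}, and hence maps between their bilinearised cohomologies \cite{BC}. Chantraine, Dimitroglou Rizell, Ghiggini and Golovko discovered that the latter maps are invertible even when $L$ is not.

They gave two proofs. The first \cite[Theorem 1.1]{CDGG1} applies to augmentations coming from exact Lagrangian fillings. By stretching the neck, it compares the wrapped Floer complexes of two fillings before and after $L$ is attached, and it rests on the acyclicity of these complexes, proved in \cite{DR1}. The second \cite[Corollary 1.15]{CDGG2} applies to all augmentations. It needs a Floer complex for pairs of intersecting cobordisms, together with an invariance theorem showing that this complex is acyclic. There are counterparts for generating families \cite{ST} and for sheaves \cite{Li}.

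Our goal is to prove the result by writing down the inverse.

\begin{Thm}\label{thm:main}
Let $L$ be a Lagrangian concordance from $\Lambda^-$ to $\Lambda^+$ in the symplectisation of $\R^{2n+1}$. For any two augmentations $\varepsilon_0,\varepsilon_1$ of the Chekanov-Eliashberg algebra of $\Lambda^-$, the map
\[
\Phi_L^{\varepsilon_0,\varepsilon_1}\colon LCH^\bullet_{\varepsilon_0,\varepsilon_1}(\Lambda^-)\to LCH^\bullet_{\varepsilon_0\circ\Phi_L,\varepsilon_1\circ\Phi_L}(\Lambda^+)
\]
is an isomorphism.
\end{Thm}

\begin{Rem}
\begin{enumerate}
\item For augmentations induced by exact fillings this is \cite[Theorem 1.1]{CDGG1}. As there, the coefficients are $\Z_2$. Gradings play no role below, so nothing is assumed about Maslov classes.
\item The proofs in \cite{CDGG1,CDGG2} also work in the contactisation of any Liouville manifold. Ours uses a translation of $\R^{2n}$, and we do not claim that extension.
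\end{enumerate}
\end{Rem}

The idea is the following. Being a concordance, $L$ can be pushed off itself. At each end, the Reeb chords from the push-off to $\Lambda^\pm$ span a complex $A^\pm$, and the chords in the other direction span a complex $B^\pm$. The first is the bilinearised complex of $\Lambda^\pm$; the second we never have to compute. Holomorphic strips between the two copies of $L$ define chain maps
\[
\Phi=\Phi_L^{\varepsilon_0,\varepsilon_1}\colon A^-\to A^+,\qquad \Psi\colon B^+\to B^-.
\]
At each end, strips with two positive punctures define a map $b^\pm\colon B^\pm\to A^\pm$. Strips with no positive puncture, solving an inhomogeneous Cauchy-Riemann equation, define a map $k^\pm\colon A^\pm\to B^\pm$. Counting the ends of one-dimensional moduli spaces gives chain homotopies
\begin{equation}\label{eq:three}
b^\pm k^\pm\simeq\id,\qquad b^+\simeq\Phi\, b^-\Psi,\qquad k^-\simeq\Psi\, k^+\Phi .
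\end{equation}
It follows at once that $b^-\Psi k^+$ is a two-sided homotopy inverse of $\Phi$.

Several ingredients come from earlier work. The map $b$ is the duality map of Sabloff \cite{Sab} and Ekholm-Etnyre-Sabloff \cite{EESa}, and the first relation in \eqref{eq:three} reproves one half of their duality theorem. For $n=1$, Chen \cite{Chen} has inverted the duality map by other means. The degeneration behind the second relation is familiar from \cite{CDGG2,Leg2,DRS}. Deforming the Cauchy-Riemann equation until it has no solutions is Gromov's idea \cite{Gro}, and we use it in the manner of Chekanov \cite{Che} and Oh \cite{Oh}. The final step is the standard argument that a morphism of dual pairs which respects both the pairing and the copairing is invertible. The disjoint push-off already appears in \cite{CDGG1}. What is new, to our knowledge, is the third relation and the deduction of Theorem \ref{thm:main} from \eqref{eq:three}.

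The note is organised as follows. Sections \ref{sec:setup} to \ref{sec:strips} fix the notation. Section \ref{sec:analysis} states the transversality, compactness and gluing results for holomorphic discs; apart from standard elliptic theory, these are all that we quote. The inhomogeneous equation is studied in Section \ref{sec:perturbed} and the push-off in Section \ref{sec:pushoff}. In Section \ref{sec:proof} we prove \eqref{eq:three} and Theorem \ref{thm:main}.

\section{Background}

\subsection{Geometric set-up}\label{sec:setup}

Give $\R^{2n+1}$ the contact form $\alpha=dz-\sum y_j\,dx_j$, whose Reeb vector field is $\partial_z$. Its symplectisation is $X=\R\times\R^{2n+1}$ with the form $d(e^t\alpha)$, and $\pi\colon X\to\R^{2n}$ denotes the projection to the coordinates $(x,y)$. Legendrian submanifolds are closed and \emph{chord generic}, meaning that their projections to $\R^{2n}$ have only transverse double points. The length of a Reeb chord $c$ is $\ell(c)=\int_c\alpha$.

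\begin{defn}\label{def:cob}
An \emph{exact Lagrangian cobordism} from $\Lambda^-$ to $\Lambda^+$ is a properly embedded Lagrangian submanifold $L\subset X$ such that, for some $T>0$:
\begin{itemize}
\item $L$ agrees with $\R\times\Lambda^\pm$ on $\{\pm t\ge T\}$, and $L\cap\{|t|\le T\}$ is compact;
\item $e^t\alpha|_{TL}=dg$ for a function $g\colon L\to\R$ which vanishes on $\{t\le -T\}$.
\end{itemize}
It is a \emph{concordance} if $L\cap\{|t|\le T\}$ is diffeomorphic to the product cobordism $[0,1]\times\Lambda^-$. In that case the second condition is automatic.
\end{defn}

A compatible almost complex structure on $X$ is \emph{cylindrical} if it is $t$-invariant, preserves $\ker\alpha\cap\ker dt$ and sends $\partial_t$ to $\partial_z$. It is the \emph{lift} of an almost complex structure on $\R^{2n}$ if, in addition, it makes $\pi$ holomorphic. We use compatible structures $J$ which are \emph{admissible} in the following sense. On $\{\pm t\ge T\}$, $J$ equals a cylindrical structure $J^\pm$. Outside $\R\times K$, for some compact $K\subset\R^{2n+1}$, it is the lift of a structure on $\R^{2n}$ which is standard outside a compact set. We enlarge $T$ and $K$ when convenient.

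\subsection{Bilinearised Legendrian contact cohomology}\label{sec:lch}

Let $a$ be a Reeb chord of $\Lambda^+$ and $\w$ a word in the Reeb chords of $\Lambda^-$. We write $\M_L(a;\w)$ for the moduli space of $J$-holomorphic discs with boundary on $L$, one positive puncture at $a$ and negative punctures at $\w$. The spaces $\M_{\R\times\Lambda^\pm}(a;\w)$ are defined in the same way, using $J^\pm$.

The \emph{dimension} of a curve will always mean the expected dimension of its moduli space before dividing by translations in $t$. Thus the trivial strip $\R\times c$ over a chord has dimension $0$, and any other regular curve on a cylinder has dimension at least $1$. A curve is \emph{rigid} if it lies on a cobordism and has dimension $0$, or lies on a cylinder and has dimension $1$. The symbol $\#$ counts rigid curves modulo $2$, up to translation in the second case.

Assume that $J$ is regular for the above moduli spaces. The Chekanov-Eliashberg algebra $\mathcal A(\Lambda^\pm)$ is the free unital $\Z_2$-algebra on the Reeb chords of $\Lambda^\pm$. Its differential, and the morphism $\Phi_L\colon\mathcal A(\Lambda^+)\to\mathcal A(\Lambda^-)$ of differential algebras, are given by
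\[
\partial a=\sum_{\w}\#\M_{\R\times\Lambda^\pm}(a;\w)\,\w,\qquad
\Phi_L(a)=\sum_{\w}\#\M_L(a;\w)\,\w ;
\]
see \cite{Ek,EHK}. An \emph{augmentation} is a unital algebra map $\varepsilon$ to $\Z_2$ with $\varepsilon\circ\partial=0$. Given augmentations $\varepsilon_0,\varepsilon_1$ of $\mathcal A(\Lambda^-)$, put $\varepsilon_i^-=\varepsilon_i$ and $\varepsilon_i^+=\varepsilon_i\circ\Phi_L$. On the vector spaces spanned by the Reeb chords of $\Lambda^\pm$ define
\begin{align*}
d(c)&=\sum\#\M_{\R\times\Lambda^\pm}(a;\w_0c\w_1)\,\varepsilon_0^\pm(\w_0)\,\varepsilon_1^\pm(\w_1)\,a,\\
\Phi_L^{\varepsilon_0,\varepsilon_1}(c)&=\sum\#\M_L(a;\w_0c\w_1)\,\varepsilon_0(\w_0)\,\varepsilon_1(\w_1)\,a .
\end{align*}
The cohomology of $d$ is $LCH^\bullet_{\varepsilon_0^\pm,\varepsilon_1^\pm}(\Lambda^\pm)$, and the second formula induces the map in Theorem \ref{thm:main}.

\subsection{Strips with boundary on two disjoint cobordisms}\label{sec:strips}

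Let $L_i$, $i=0,1$, be \emph{disjoint} exact Lagrangian cobordisms from $\Lambda_i^-$ to $\Lambda_i^+$, with $\Lambda_0^\pm\cup\Lambda_1^\pm$ chord generic. We consider three settings at once: \emph{the cobordism} $(L_0,L_1)$ with the structure $J$, and the \emph{positive} and \emph{negative cylinders} $(\R\times\Lambda_0^\pm,\R\times\Lambda_1^\pm)$ with the structures $J^\pm$. Statements phrased for the first are meant for all three, unless we distinguish them.

A chord is \emph{pure} if both of its ends lie on the same $\Lambda_i^\pm$, and \emph{mixed} otherwise. A mixed chord has \emph{type $A$} if it goes from $\Lambda_1^\pm$ to $\Lambda_0^\pm$, and \emph{type $B$} if it goes the other way. The chords of these two types span $\Z_2$-vector spaces $A^\pm$ and $B^\pm$.

Let $S=\R\times[0,1]$, with coordinates $(s,\tau)$. A \emph{strip} is a map to $X$, defined on the complement of finitely many boundary points of $S$, with the following properties. It sends $\{\tau=i\}$ to $L_i$. At the removed points it has negative punctures at pure chords. It is asymptotic to a mixed chord, its \emph{input}, as $s\to+\infty$, and to a mixed chord, its \emph{output}, as $s\to-\infty$. The orientation of $\partial S$ dictates the signs of these two punctures: a chord of type $A$ is negative as an input and positive as an output, and the opposite holds for type $B$. We say that a strip has type $B\to A$ if its input has type $B$ and its output has type $A$, and so on. Strips of type $B\to A$ thus have two positive punctures, and strips of type $A\to B$ have none. Holomorphic strips are taken up to translation in $s$.

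Let $\mathcal C$ be the set of smooth functions $\varphi(t)$ which equal $e^t$ on $[-T,T]$ and for which $\varphi$ and $\varphi'$ take values in $(0,2e^T]$. For $\varphi\in\mathcal C$ the form $\omega_\varphi=d(\varphi\alpha)$ is compatible with $J$. Write $|v|^2_\varphi=\omega_\varphi(v,Jv)$, and define the (Hofer) \emph{energy} of a map $u$ to be $\sup_{\varphi\in\mathcal C}\int|du|_\varphi^2$. We fix one $\varphi_0\in\mathcal C$ with $\varphi_0(-\infty)>0$.

On $L_0\cup L_1$ we have $\varphi\alpha=dg$, with $g$ as in Definition \ref{def:cob}; on the cylinders $g=0$. For a disc $u$ with positive punctures at chords $a$ and negative punctures at chords $c$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
\int u^*\omega_\varphi=\sum_a\bigl(\varphi(+\infty)\ell(a)+g(a_{\rm start})-g(a_{\rm end})\bigr)-\varphi(-\infty)\sum_c\ell(c).
\end{equation}
Hence every non-constant holomorphic disc has a positive puncture. In particular, \emph{no holomorphic strip has type $A\to B$}.

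\subsection{Transversality, compactness and gluing}\label{sec:analysis}

We quote the following foundational results.

\begin{itemize}
\item[(T)] \emph{Transversality} (\cite{DR2}, \cite[Section 3]{CDGG2}; see also \cite{Leg1}). For fixed large $T$ and $K$, any admissible $J$ can be $C^\infty$-approximated by one which is \emph{regular for $(L_0,L_1)$}. This means that, in all three settings, the holomorphic strips and the discs on a single $L_i$ with one positive puncture are transversely cut out. As usual, for strips on the cobordism $J$ may depend on $\tau$ over a compact subset of $X$. This affects none of our arguments and we omit it from the notation.

\item[(C)] \emph{Compactness} (\cite{Hof,BEHWZ,Abb}). A sequence of holomorphic discs with fixed asymptotics has a subsequence converging to a building. The building has at most one level on the cobordism, with levels on the positive cylinder above it and levels on the negative cylinder below it. Its components are joined along a tree. Each junction is either a boundary node, or a chord which is a positive puncture of one component and a negative puncture of a higher one. If there are no boundary nodes, the dimensions of the components add up to that of the discs in the subsequence.

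\item[(G)] \emph{Gluing} (\cite[Appendix B]{Ek}, \cite[Section 3]{CDGG2}). Consider a moduli space of dimension $1$ on the cobordism, or the quotient by translations of one of dimension $2$ on a cylinder. A building with the same asymptotics and total dimension, with no boundary nodes, and whose non-trivial components are regular and rigid, is the limit of exactly one end of this space.
\end{itemize}

We leave out the trivial strips in cylindrical levels when we describe a building. Note that two components on the cobordism are never joined to each other at a chord.

We shall twice use the way in which (C) is proved. Given an energy bound, the analysis has two steps, both local on the domain:
\begin{itemize}
\item[(a)] Bubbles are extracted by rescaling where the gradient blows up. A non-constant plane of finite energy extends to a sphere or produces a closed Reeb orbit \cite{Hof}. Here $X$ is exact and there are no closed Reeb orbits, so no such plane exists.
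\item[(b)] The remaining necks and ends of the domain are long strips on which the gradient is bounded and the $d\alpha$-energy is small. Each is exponentially close either to a constant map or to the trivial strip over a chord.
\end{itemize}

\begin{Lem}\label{lem:chain}
A building which is a limit of strips has no boundary nodes. It consists of a chain of strips, the output of each being the input of the next, and of trees of discs attached at their pure negative punctures. Each of these discs has boundary on a single $L_i$ and exactly one positive puncture.
\end{Lem}

We refer to the latter components as \emph{pure discs}.

\begin{proof}
Take the path in the tree from the input to the output. At each junction on this path an arc on $L_0$ meets an arc on $L_1$. Since $L_0\cap L_1=\emptyset$, the junction is a mixed chord. Any other junction cuts off a sub-building with boundary on a single $L_i$, all of whose other free punctures are negative. A highest non-constant component of this sub-building has a positive puncture by \eqref{eq:stokes}, and this puncture can only be the junction.
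\end{proof}

\subsection{An inhomogeneous Cauchy-Riemann equation}\label{sec:perturbed}

Assume that $J$ is regular for $(L_0,L_1)$. Let $\gamma=\gamma_s\,ds+\gamma_\tau\,d\tau$ be a one-form with compact support in the interior of $S$ and with values in $\R^{2n+2}$, whose elements we regard as constant vector fields on $X$. We consider strips which solve
\begin{equation}\label{eq:pert}
(\partial_su-\gamma_s)+J(u)(\partial_\tau u-\gamma_\tau)=0 .
\end{equation}
They are holomorphic near the boundary and near all punctures. On the cylinders the equation is invariant under translation in $t$.

\begin{Lem}\label{lem:bounds}
For strips solving \eqref{eq:pert}, $|\pi\circ u|$ is bounded in terms of $\|\gamma\|_{C^1}$. The energy and the number of punctures are bounded in terms of $\|\gamma\|_{C^1}$ and the area of the support of $\gamma$.
\end{Lem}

\begin{proof}
Choose $N$ so that the cube $(-N,N)^{2n}$ contains $\pi(L_0\cup L_1)$, and so that $J$ is the lift of the standard structure over its complement. Let $w$ be one of the functions $\pm x_j\circ u$, $\pm y_j\circ u$. The set $\{w>N\}$ is relatively compact in the interior of $S$. Projecting \eqref{eq:pert} to $\R^{2n}$ shows that $|\Delta w|\le 2C$ on this set, where $C$ depends only on $\|\gamma\|_{C^1}$. So $w+C\tau^2$ is subharmonic there, and $w\le N+C$ by the maximum principle.

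Next, \eqref{eq:pert} says that $\partial_su+J\partial_\tau u=\gamma_s+J\gamma_\tau$. Taking squared norms gives
\[
0\le\int_S|du|_\varphi^2=2\int_Su^*\omega_\varphi+\int_S|\gamma_s+J\gamma_\tau|^2_\varphi .
\]
The last integral is bounded uniformly in $\varphi\in\mathcal C$, because $\varphi$, $\varphi'$ and $\pi\circ u$ are bounded. There are finitely many chords and at most two positive punctures, so \eqref{eq:stokes} now bounds the energy. For $\varphi=\varphi_0$ it also bounds the total length of the chords at the negative punctures, and hence their number.
\end{proof}

\begin{Lem}\label{lem:empty}
There is a one-form $\gamma^1$ for which no strip solves \eqref{eq:pert}, either on the cobordism or on the cylinders.
\end{Lem}

\begin{proof}
Let $D$ be the oscillation of $x_1$ on $L_0\cup L_1$. Choose a bump function $\chi(\tau)$ supported in $(0,1)$ with $\int\chi=D+1$. Choose a cut-off function $\rho_R(s)$ which equals $1$ on $[0,R]$, vanishes outside $[-1,R+1]$, and has fixed profiles on the two remaining intervals. Put $\beta=\rho_R\chi$ and $\gamma=\beta\,\partial_{x_1}\,d\tau$. Then $\|\gamma\|_{C^1}$ and $\int_S|\partial_s\beta|$ do not depend on $R$.

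Suppose that $u$ is a solution, and set $v=\partial_\tau u-\beta\partial_{x_1}=J\partial_su$. Since $\partial_{x_1}$ preserves $\varphi_0\alpha$, we have $\omega_{\varphi_0}(\partial_{x_1},\cdot)=d(\varphi_0y_1)$. Integrating by parts in $s$,
\[
\int_S|v|^2_{\varphi_0}=\int_S\omega_{\varphi_0}(\partial_su,v)
=\int_Su^*\omega_{\varphi_0}-\int_S\partial_s\beta\cdot(\varphi_0y_1)\circ u .
\]
By \eqref{eq:stokes} and the first part of Lemma \ref{lem:bounds}, the right-hand side has an upper bound independent of $R$ and $u$.

On the other hand, for all but finitely many $s\in[0,R]$,
\[
\int_0^1dx_1(v)\,d\tau=x_1(u(s,1))-x_1(u(s,0))-(D+1)\le-1 .
\]
As $J$ is admissible and $\varphi_0\ge\varphi_0(-\infty)>0$, there is a constant $\kappa>0$ with $|\cdot|_{\varphi_0}\ge\kappa\,|dx_1(\cdot)|$ on all of $X$. Therefore $\int_S|v|^2_{\varphi_0}\ge\kappa^2R$, which is impossible for large $R$.
\end{proof}

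Fix a closed topological disc $Z$ in the interior of $S$ containing the support of $\gamma^1$. Let $\gamma^r$, $r\in[0,1]$, be a path of one-forms supported in $Z$ from $\gamma^0=0$ to $\gamma^1$. A \emph{perturbed strip} is a pair $(r,u)$, where $u$ is a strip solving \eqref{eq:pert} with $\gamma=\gamma^r$. Its dimension includes the parameter $r$, and there is no quotient by translations in $s$. Rigidity is defined as in Section \ref{sec:lch}. The perturbed strips with $r=0$ are the parametrised holomorphic strips, and
\begin{equation}\label{eq:rzero}
\dim(0,u)=\dim u+2 .
\end{equation}

\begin{Prop}\label{prop:perturbed}
For a generic path $\gamma^r$, the moduli spaces of perturbed strips are transversely cut out manifolds with boundary $\{r=0\}$. Statements {\rm(C)} and {\rm(G)} and Lemma \ref{lem:chain} hold for them, with buildings in which exactly one strip of the chain is perturbed and all other components are holomorphic.
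\end{Prop}

\begin{proof}
\emph{Transversality.} There are no solutions at $r=1$, and those at $r=0$ are regular by (T). At a solution with $0<r<1$, varying $\gamma_s^r$ changes the left-hand side of \eqref{eq:pert} by an arbitrary section of $u^*TX$ supported in the interior of $Z$. An element of the cokernel of the universal linearised operator therefore vanishes on $Z$, and so everywhere by unique continuation. The Sard-Smale theorem gives a path which is regular in all three settings.

\emph{Compactness.} Let $(r_\nu,u_\nu)$ be a sequence with fixed asymptotics and with $r_\nu$ convergent. The energies and the maps $\pi\circ u_\nu$ are bounded by Lemma \ref{lem:bounds}. Since $J$ is invariant under translation in $t$ where $|t|$ is large, and in $z$ where $|z|$ is large, we may translate in these directions when taking local limits. If $|du_\nu|$ were unbounded near $Z$, rescaling would make $\gamma$ disappear and would produce a non-constant holomorphic plane of finite energy, which does not exist. By elliptic regularity, a subsequence thus converges smoothly near $Z$, up to translations.

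All degenerations therefore take place away from $Z$, where the $u_\nu$ are holomorphic of bounded energy. There the local steps (a) and (b) apply as they stand and yield a building. The component containing $Z$ has domain $S$, with boundary punctures, and solves \eqref{eq:pert}. It has boundary on the Lagrangians, where $z$ is bounded, so no translation in $z$ was in fact needed. For a sequence on the cobordism, it lies on the cobordism if $t\circ u_\nu$ stays bounded on $Z$, and on a cylinder if $t\circ u_\nu\to\pm\infty$ there. Its two sides lie on different $L_i$, so it is on the path from the input to the output. All components off this path are holomorphic, which is all that the proof of Lemma \ref{lem:chain} uses.

\emph{Gluing.} The necks are formed at the punctures, where $\gamma=0$. Away from them, the additivity of the dimension and the proof of (G) use only the Fredholm property and surjectivity of the linearised operators, and the $t$-invariance of the equation on the cylinders. All of these hold for \eqref{eq:pert}.
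\end{proof}

\subsection{Pushing a concordance off itself}\label{sec:pushoff}

This is the only place where the concordance hypothesis is used. The following proposition replaces \cite[Theorem 2.15]{CDGG1}. The action estimate in its proof is modelled on \cite[Lemma 2.17]{CDGG1}.

\begin{Prop}\label{prop:pushoff}
Let $L$ be a concordance and let $J$ be as in Section \ref{sec:lch}. There are a concordance $L_1$ disjoint from $L_0:=L$, with $\Lambda_0^\pm\cup\Lambda_1^\pm$ chord generic, and a structure $J'$ regular for $(L_0,L_1)$, with the following properties.
\begin{enumerate}
\item The chords of $\Lambda^\pm$ correspond bijectively to the chords of $\Lambda_1^\pm$, and also to the mixed chords of type $A$.
\item The rigid $J$-holomorphic discs in $\M_L(a;\w)$ correspond bijectively to the rigid $J'$-holomorphic discs in $\M_{L_i}(a;\w)$, for $i=0,1$. For each decomposition $\w=\w_0c\w_1$ they also correspond bijectively to the rigid $J'$-holomorphic strips of type $A\to A$ with input $c$, output $a$ and pure punctures $\w_i$ on $L_i$. The same holds on the cylinders.
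\end{enumerate}
\end{Prop}

\begin{proof}
\emph{The push-off.} Choose coordinates $(\sigma,q)\in\R\times\Lambda^-$ on $L$ with $\sigma=t$ and $\partial_\sigma=\partial_t$ for $|t|$ large. Let $f(q)$ be a positive Morse function with no critical point at an endpoint of a chord of $\Lambda^\pm$. The function $e^\sigma f(q)$ on $L$ has no critical points. Extend it to a Hamiltonian $H$ on $X$, supported in $\R\times K$, such that $e^{-t}H$ is independent of $t$ on each end. Let $\phi^\delta$ be its flow, with the convention that $e^t$ generates $\partial_z$. The Hamiltonian vector field is $t$-invariant on the ends, and it is nowhere tangent to $L$ because $d(H|_L)\ne0$. Hence $\phi^\delta(L)$ is a concordance disjoint from $L$ for small $\delta>0$. Its primitive $g_\delta$ satisfies $g_\delta\circ\phi^\delta\to g$ uniformly as $\delta\to0$.

In a standard neighbourhood of $\Lambda^\pm$, the corresponding end of $\phi^\delta(L)$ is the one-jet of the positive Morse function $\delta f+O(\delta^2)$. The mixed chords inside this neighbourhood lie over its critical points, are non-degenerate, and have type $B$. Every other chord is close to a chord of $\Lambda^\pm$. By transversality of the double points, each chord of $\Lambda^\pm$ gives exactly one such chord for each ordered pair of copies. The condition on the critical points of $f$ excludes triple points. This proves (1).

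Take $\delta_\nu\to0$, and use (T) to choose $J_\nu\to J$ regular for $(L,\phi^{\delta_\nu}(L))$. We prove that (2) holds for large $\nu$. By \eqref{eq:stokes}, only a finite set of words, independent of $\nu$, can occur. So we fix $a$ and $\w$, and one of the ways in (2) of assigning the boundary arcs to the two copies. Let $\M_\nu$ be the resulting set of rigid $J_\nu$-holomorphic curves.

\emph{Rigid discs persist.} The problem defining $\M_\nu$ is a small perturbation of the one defining $\M_L(a;\w)$. Indeed, the almost complex structure and the boundary condition on each arc converge smoothly and uniformly in $t$, and the chord at each puncture converges to a non-degenerate chord. By the implicit function theorem, each of the finitely many rigid discs in $\M_L(a;\w)$ has a neighbourhood containing exactly one element of $\M_\nu$ for all large $\nu$.

\emph{There are no other solutions.} It remains to show that any sequence $u_\nu\in\M_\nu$ has a subsequence converging to a rigid disc in $\M_L(a;\w)$. The energies and the maps $\pi\circ u_\nu$ are bounded, as in Lemma \ref{lem:bounds}. We follow the proof of (C). Step (a) sees only one boundary condition at a time, and so does step (b) for a neck or end with both sides on the same copy. These arguments are uniform in $\nu$.

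Now consider a neck or end whose sides lie on different copies. Since the copies approach each other, we must exclude that $u_\nu$ is nearly constant somewhere along it. Let $\eta_\nu\colon[0,1]\to X$ be the image of a segment crossing it from $L_0$ to $L_1$. The segment cuts off a part of the domain which contains the input $c$ and has only negative punctures. Stokes' theorem on this part gives
\[
\varphi_0(-\infty)\,\ell(c)\le\Bigl|\int_{\eta_\nu}\varphi_0\alpha\Bigr|+\bigl|g(\eta_\nu(0))-g_{\delta_\nu}(\eta_\nu(1))\bigr| .
\]
The left-hand side has a positive limit, since $c$ converges to a chord of $\Lambda^\pm$. The right-hand side tends to zero if the length of $\eta_\nu$ does. These lengths are therefore bounded away from zero, and the constant alternative in (b) cannot occur. So $u_\nu$ is close there to the trivial strip over a chord of $\Lambda^\pm$. As this chord is non-degenerate, the exponential estimates in (b) are again uniform in $\nu$.

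A subsequence thus converges to a $J$-holomorphic building with boundary on $L$ and one positive puncture. As in Lemma \ref{lem:chain}, it has no boundary nodes and each component has one positive puncture. The components are then regular and their dimensions add up, so the building is a single rigid disc. The same proof applies on the cylinders, with $g=g_\delta=0$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $L_0$, $L_1$ and $J'$ from Proposition \ref{prop:pushoff}, and then a path $\gamma^r$ from Proposition \ref{prop:perturbed}. By Proposition \ref{prop:pushoff} we have $\mathcal A(\Lambda_i^\pm)=\mathcal A(\Lambda^\pm)$ and $\Phi_{L_i}=\Phi_L$. We may therefore regard $\varepsilon_i^\pm$ as an augmentation of $\mathcal A(\Lambda_i^\pm)$, and $\varepsilon_i^+=\varepsilon_i^-\circ\Phi_{L_i}$.

A strip with pure punctures $\w_i$ on the side $\tau=i$ is given the \emph{weight} $\varepsilon_0^+(\w_0)\varepsilon_1^+(\w_1)$ if it lies on the positive cylinder, and $\varepsilon_0^-(\w_0)\varepsilon_1^-(\w_1)$ otherwise. A sequence of rigid strips cannot break, by additivity of the dimension. Together with Lemma \ref{lem:bounds} this shows that there are finitely many rigid strips, up to translation. Counting them with weights defines linear maps from inputs to outputs, which we name as follows.

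\medskip
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll|l|l}
strips & type & on the cylinders & on the cobordism\\ \hline
holomorphic & $A\to A$ & $d\colon A^\pm\to A^\pm$ & $\Phi\colon A^-\to A^+$\\
holomorphic & $B\to B$ & $d\colon B^\pm\to B^\pm$ & $\Psi\colon B^+\to B^-$\\
holomorphic & $B\to A$ & $b^\pm\colon B^\pm\to A^\pm$ & $b^L\colon B^+\to A^+$\\
perturbed & $A\to B$ & $k^\pm\colon A^\pm\to B^\pm$ & $k^L\colon A^-\to B^-$\\
perturbed & $A\to A$ & $h^\pm\colon A^\pm\to A^\pm$ & not needed
\end{tabular}
\end{center}
\medskip

By Proposition \ref{prop:pushoff}, $(A^\pm,d)$ are the bilinearised complexes of Section \ref{sec:lch}, and $\Phi=\Phi_L^{\varepsilon_0,\varepsilon_1}$.

\begin{Prop}\label{prop:relations}
The maps $d$ are differentials, the maps $\Phi$, $\Psi$, $b^\pm$ and $k^\pm$ are chain maps, and
\begin{align}
b^\pm k^\pm+\id&=d\,h^\pm+h^\pm d,\label{eq:one}\\
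b^++\Phi\, b^-\Psi&=d\,b^L+b^Ld,\label{eq:two}\\
k^-+\Psi\, k^+\Phi&=d\,k^L+k^Ld.\label{eq:thr}
\end{align}
\end{Prop}

\begin{proof}
Fix an input and an output. Consider the holomorphic strips, or the perturbed strips, of dimension $1$ on the cobordism or of dimension $2$ on a cylinder. After dividing by translations in the latter case they form a one-manifold, so the weighted number of ends and boundary points is zero modulo $2$.

The ends correspond to buildings as in Lemma \ref{lem:chain} and Proposition \ref{prop:perturbed}. Components on a cylinder have dimension at least $1$, and components on the cobordism have dimension at least $0$. A building which is not a single curve on the cobordism has a component on a cylinder. Hence all components are rigid, and:
\begin{itemize}
\item for strips on a cylinder, the building has exactly two components;
\item for strips on the cobordism, exactly one component lies on a cylinder.
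\end{itemize}

We first dispose of the pure discs. If a pure disc lies on a cylinder, then the building consists of this disc attached to a single strip at a pure chord $c$. Summing over all such discs gives the factor $\varepsilon_i^\pm(\partial c)=0$, so these ends contribute nothing. Otherwise, pure discs occur only when a strip lies on the positive cylinder and the building has a level on the cobordism. There is then one rigid disc on $L_i$ below each pure puncture $c$ of that strip. Summing over these discs gives the factor $\varepsilon_i^-(\Phi_{L_i}(c))=\varepsilon_i^+(c)$, as in the weight of the strip. Thus the weighted count of the ends is a matrix coefficient of the sum, over the possible chains of strips, of the corresponding composite maps.

It remains to list the chains. Recall that no holomorphic strip has type $A\to B$.

\emph{Holomorphic strips of type $A\to A$ or $B\to B$.} Every strip of the chain has that same type. We obtain $d^2=0$ on the cylinders, and $d\Phi=\Phi d$ and $d\Psi=\Psi d$ on the cobordism.

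\emph{Holomorphic strips of type $B\to A$.} Exactly one strip of the chain has type $B\to A$. Those before it have type $B\to B$, and those after it have type $A\to A$. On the cylinders this gives $db^\pm=b^\pm d$. On the cobordism the chain leads from $B^+$ to $A^+$. If the strip of type $B\to A$ lies on the positive cylinder, it is the whole chain and we get $b^+$. If it lies on the negative cylinder, there is a strip on the cobordism on either side of it and we get $\Phi b^-\Psi$. If it lies on the cobordism, there is a strip on the positive cylinder on one side of it and we get $db^L+b^Ld$. This proves \eqref{eq:two}.

\emph{Perturbed strips of type $A\to B$.} There are no boundary points at $r=0$. Only the perturbed strip of the chain can lead from $A$ to $B$, so it has type $A\to B$. Those before it have type $A\to A$, and those after it have type $B\to B$. On the cylinders this gives $dk^\pm=k^\pm d$. On the cobordism the chain leads from $A^-$ to $B^-$. If the perturbed strip lies on the negative cylinder, it is the whole chain and we get $k^-$. If it lies on the positive cylinder we get $\Psi k^+\Phi$, and if it lies on the cobordism we get $dk^L+k^Ld$. This proves \eqref{eq:thr}.

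\emph{Perturbed strips of type $A\to A$ on a cylinder.} If the two strips of the chain meet at a chord of type $A$, we get $dh^\pm+h^\pm d$. If they meet at a chord of type $B$, the first one must be the perturbed one, and we get $b^\pm k^\pm$. By \eqref{eq:rzero}, the boundary points at $r=0$ are the holomorphic strips of dimension $0$, that is, the trivial strips. There is exactly one over each chord, so they contribute $\id$. There are no boundary points at $r=1$, by Lemma \ref{lem:empty}. This proves \eqref{eq:one}.
\end{proof}

Now consider the chain map $\Theta=b^-\Psi k^+\colon A^+\to A^-$. By Proposition \ref{prop:relations} there are chain homotopies
\[
\Phi\,\Theta=(\Phi\, b^-\Psi)\,k^+\simeq b^+k^+\simeq\id,\qquad
\Theta\,\Phi=b^-(\Psi\, k^+\Phi)\simeq b^-k^-\simeq\id .
\]
Hence $\Phi=\Phi_L^{\varepsilon_0,\varepsilon_1}$ induces an isomorphism in cohomology, with inverse induced by $\Theta$.\qed

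\end{document}
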